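# A short proof of Veraverbeke's theorem for $(g,F)$-processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbe and McCormick (2008) found the tail of the maximum of a moving average with regularly varying coefficients, negative drift and heavy-tailed innovations, a class which contains nonstationary FARIMA processes. They distinguish three regimes for the coefficients. We give a short proof of a single formula which contains all three and needs no extra regularity when the coefficients vary slowly. The probabilistic part consists of one Chernoff bound, one weak law of large numbers and Bonferroni's inequality.

**Contents**

1. Introduction
2. The maximum of a $(g,F)$-process
3. Normalization and the single large jump
4. Two estimates for weighted sums
5. Asymptotic analysis of the weights
6. Proofs of the results of section 2

## 1. Introduction

Let $(X_j)_{j\ge1}$ be independent random variables with common distribution function $F$ and finite negative mean $-m$. Suppose that $\overline F=1-F$ is regularly varying of index $-\alpha<-1$. By Veraverbeke's (1977) theorem, the maximum $M$ of the random walk with steps $X_j$ satisfies
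$$
P\{M>t\}\sim \frac{t\overline F(t)}{m(\alpha-1)}
$$
as $t$ tends to infinity. Zachary (2004) gave an elementary proof through renewal times, and Denisov and Wachtel (2012) one through martingales. Both rely on the independence of the increments. Mikosch and Samorodnitsky (2000) showed that the order $t\overline F(t)$ persists when the increments form a short-memory linear process.

With long memory the order changes. Barbe and McCormick (2008), hereafter BM, consider the process
$$
S_0=0,\qquad S_n=\sum_{1\le j\le n} g_{n-j}X_j , \tag{1.1}
$$
with regularly varying coefficients. They obtain the tail of its maximum when $g_n$ tends to $0$, to infinity, or to a positive limit. Their proof follows a scheme of seven steps. Early, intermediate and late times receive separate large deviation estimates, and each regime has its own asymptotic analysis. We know of no other proof. In related work, Olvera-Cravioto (2012) treats maxima of weighted sums whose weights do not change with $n$, and Wang and Samorodnitsky (2026) study large deviations of sums of stationary long-memory moving averages over windows of given length.

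This paper proves the tail theorem of BM directly, by means of three devices.

- We divide the centered process by the boundary which it has to cross. The weights at each time then have a bounded sum.
- We truncate the innovations below their critical size by a small power. One crude exponential bound is then summable over all times, so the time axis need not be split.
- We replace the coefficients by their running maximum. The three regimes then become one calculation.

Several ingredients are borrowed. The decomposition into one very large summand, two moderately large ones and a truncated sum goes back to Heyde (1968). Exponential bounds for truncated sums are classical; see Fuk and Nagaev (1971) and Nagaev (1981). Truncation levels which grow with the index appear in Borovkov (2000) and in BM. The critical size of a jump is identified in BM, and our lower bound is the standard argument which they adapt from Zachary (2004).

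We use no result of BM. The only theorems quoted in the proofs are the textbook facts on regular variation stated in section 5.1. The limit theorem of BM for conditioned trajectories is a separate result, which we do not consider.

## 2. The maximum of a $(g,F)$-process

Following BM, we set $g(x)=\sum_{i\ge0}g_ix^i$ and call (1.1) a $(g,F)$-process. We write $M=\sup_{n\ge0}S_n$. Unless stated otherwise, limits are taken as $t$ tends to infinity.

**2.1. Nonnegative coefficients.** Let $(g_n)$ be regularly varying of index $\gamma-1$, with $\gamma>0$. In particular, it is ultimately positive. Set
$$
G_n=\sum_{0\le i<n}g_i,\qquad g_n^*=\max_{0\le i\le n}g_i,\qquad g^*=\sup_{i\ge0}g_i\in(0,\infty].
$$
The time needed for the mean of the process to reach $-t$ is about
$$
u=u(t)=\max\{\,n: mG_n\le t\,\}.
$$
Finally, let $\beta=\gamma\wedge1$ and $\kappa=\gamma-\beta$, and define for positive $x$
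$$
\rho(x)=\inf_{y>0}\frac{1+(x+y)^\gamma}{y^{\kappa}} .
$$
This function is positive and finite. It equals $1+x^\gamma$ when $\gamma\le1$.

**Theorem 2.1.1.** *Let $F$ have finite negative mean $-m$ and a tail which is regularly varying of index $-\alpha$. Let $(g_n)$ be nonnegative and regularly varying of index $\gamma-1$. If $\alpha\beta>1$, then*
$$
P\{M>t\}\sim r(t):=u\,\overline F(t/g_u^*)\int_0^\infty\rho(x)^{-\alpha}\,dx ,
$$
*and the integral is finite.*

No assumption is made on the lower tail of $F$ beyond the existence of the mean.

To recover the statements of BM, let $U$ be a function such that $g(1-1/U(t))\sim t$, let $B$ be the beta function, and for $\gamma\ge1$ put
$$
\rho_\gamma(x)=\inf_{y>0}\frac{\Gamma(1+\gamma)+(x+y)^\gamma}{\gamma y^{\gamma-1}} .
$$

**Corollary 2.1.2.** *Assume the hypotheses of Theorem 2.1.1.*

*(i) If $(g_n)$ is bounded, in particular if it tends to $0$, then*
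$$
P\{M>t\}\sim\frac{(g^*)^\alpha}{\gamma}B\Bigl(\frac1\gamma,\alpha-\frac1\gamma\Bigr)\Bigl(\frac{\Gamma(1+\gamma)}{m}\Bigr)^{1/\gamma}U(t)\overline F(t).
$$

*(ii) If $(g_n)$ tends to infinity and, when $\gamma=1$, is asymptotically equivalent to a monotone sequence, then*
$$
P\{M>t\}\sim m^{-\alpha(1-1/\gamma)-1/\gamma}\,U(t)\overline F\bigl(U(t)\bigr)\int_0^\infty\rho_\gamma(x)^{-\alpha}\,dx .
$$

*(iii) If $(g_n)$ has a finite positive limit $g_\infty$, then*
$$
P\{M>t\}\sim\frac{(g^*)^\alpha}{mg_\infty}\,\frac{t\overline F(t)}{\alpha-1}.
$$

These three statements contain Theorems 2.1.1, 2.1.2 and 2.1.3 of BM respectively. In (i), the value $\gamma=1$ is now allowed. In (ii), the conditions which BM impose on the Karamata representation of $(g_n)$ when $\gamma=1$ are not needed.

**Remark.** In (ii), BM print the exponent of $m$ as $\alpha(1-1/\gamma)-1/\gamma$. This is a slip of sign. Their proof is written for $m=1$, and applying that case to the innovations $X_j/m$ and the level $t/m$ gives the exponent above.

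**2.2. Coefficients of both signs.** A regularly varying sequence may have finitely many negative terms, as happens for some FARIMA processes. A large negative innovation can then cause a large maximum. We keep the notation above and set $g^-=\max_{i\ge0}(-g_i)^+$.

**Theorem 2.2.1.** *Assume the hypotheses of Theorem 2.1.1, except for the nonnegativity of the coefficients. If $F(-t)/\overline F(t)$ has a finite limit $q$, then*
$$
P\{M>t\}\sim\bigl(1+q\,(g^-/g^*)^\alpha\bigr)\,r(t),
$$
*where $g^-/g^*=0$ if $g^*$ is infinite.*

The right-hand sides in Corollary 2.1.2 remain equivalents of $r(t)$ in this setting. With the one in (i), we obtain Theorem 2.2.1 of BM.

**2.3. Examples.** A FARIMA process has $g(x)=(1-x)^{-d}\Theta(x)/\Phi(x)$ for some polynomials $\Theta$ and $\Phi$. Suppose that $\Phi$ has no zero in the closed unit disc and that $\theta=\Theta(1)/\Phi(1)$ is positive. Then $g_n\sim\theta n^{d-1}/\Gamma(d)$, so that $\gamma=d$ and $U(t)\sim(t/\theta)^{1/d}$. Under the hypotheses of Theorem 2.2.1, the tail of $M$ has order $t^{1/d}\overline F(t)$ if $d\le1$, and $t^{1/d}\overline F(t^{1/d})$ if $d\ge1$.

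For any nonnegative slowly varying sequence $(g_n)$, Theorem 2.1.1 reads
$$
P\{M>t\}\sim \frac{u\,\overline F(t/g_u^*)}{\alpha-1}.
$$
This applies even to coefficients which oscillate between $0$ and infinity, and so belong to none of the three regimes. An example is $g_n=\exp\bigl((\log n)^{1/3}\cos((\log n)^{1/3})\bigr)$ for $n\ge1$.

## 3. Normalization and the single large jump

Until section 6.4, the hypotheses of Theorem 2.1.1 are in force. Center the innovations by setting $Z_j=X_j+m$. Their tail $\overline H(z)=P\{Z_1>z\}$ is equivalent to $\overline F(z)$ at infinity. For $t>0$ and $1\le j\le n$, define
$$
w_{n,j}=\frac{g_{n-j}}{t+mG_n},\qquad W_n=\sum_{1\le j\le n}w_{n,j}Z_j,\qquad b_j=\sup_{n\ge j}w_{n,j}.
$$
The dependence on $t$ is left implicit. Since $S_n=(t+mG_n)W_n-mG_n$,
$$
\{M>t\}=\{\,W_n>1\text{ for some }n\,\}. \tag{3.1}
$$

The variable $Z_j$ can produce this event on its own exactly when $b_jZ_j>1$. For $m=1$, the critical size $1/b_j$ is the quantity $\Psi_j^{-1}(t)$ of BM. We therefore introduce
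$$
\Sigma(\lambda)=\sum_{j\ge1}P\{b_jZ_j>\lambda\},\qquad\lambda>0 .
$$
We will show that $\Sigma(\lambda)\sim\lambda^{-\alpha}r(t)$ and that, up to $o(r(t))$, the probability of (3.1) lies between $\Sigma(1+\delta)$ and $\Sigma(1-\delta)$ for every $\delta$ in $(0,1)$.

## 4. Two estimates for weighted sums

This section uses only that the $Z_j$ are independent, identically distributed and centered. We fix a constant $C$ and consider finite families of real weights such that $\sum_j|w_j|\le C$.

**Lemma 4.1.** *For any positive $\delta$ there is a positive $s_0$ such that, whenever $h>0$ and $\max_j|w_j|\le s_0h$,*
$$
P\Bigl\{\sum_j(w_jZ_j\wedge h)>\delta\Bigr\}\le e^{-\delta/(2h)} .
$$

**Proof.** The function $\phi(x)=e^{x\wedge1}$ is Lipschitz, and $\phi(0)=\phi'(0)=1$. By dominated convergence, $(E\phi(sZ_1)-1)/s$ tends to $EZ_1=0$ as $s$ tends to $0$. Choose $s_0$ such that $E\phi(sZ_1)\le e^{\delta|s|/(2C)}$ for $|s|\le s_0$. By Markov's inequality, the probability is at most
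$$
e^{-\delta/h}\prod_jE\phi(w_jZ_j/h)\le e^{-\delta/h}e^{\delta/(2h)} .\qquad\blacksquare
$$

The second estimate is the usual weak law for weighted averages; compare Jamison, Orey and Pruitt (1965).

**Lemma 4.2.** *As $d$ tends to $0$, the expectation $E|\sum_jw_jZ_j|$ tends to $0$ uniformly over the families with $\max_j|w_j|\le d$.*

**Proof.** Split each $Z_j$ according to whether $|Z_j|\le K$ or not, and center both parts. The weighted sum of the bounded parts has variance at most $K^2Cd$. Hence
$$
E\Bigl|\sum_jw_jZ_j\Bigr|\le K\sqrt{Cd}+2C\,E\bigl(|Z_1|\mathbf 1\{|Z_1|>K\}\bigr).
$$
Let $d$ tend to $0$ and then $K$ to infinity. $\blacksquare$

## 5. Asymptotic analysis of the weights

**5.1. Preliminaries.** Let $f$ be regularly varying of index $\sigma$, a sequence being read as a step function. We use the following facts from chapter 1 of Bingham, Goldie and Teugels (1989).

- **(R1)** $f(\lambda x)/f(x)\to\lambda^\sigma$ as $x\to\infty$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$ (Theorem 1.5.2).
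- **(R2)** $f(x)=x^{\sigma+o(1)}$. For any $\eta>0$, we have $f(y)/f(x)\le2(y/x)^{\sigma+\eta}$ when $y\ge x$ and $x$ is large (Potter's bound, Theorem 1.5.6).
- **(R3)** If $\sigma>0$, then $\max_{k\le n}f(k)\sim f(n)\sim\inf_{k\ge n}f(k)$ (Theorem 1.5.3).
- **(R4)** If $\sigma>-1$, then $\sum_{k<n}f(k)\sim nf(n)/(\sigma+1)$. If $\sigma<-1$, then $\sum_{k>n}f(k)\sim nf(n)/(-\sigma-1)$ (Karamata's theorem, Propositions 1.5.8 and 1.5.10).

The next two facts serve only to express the result in terms of $U$.

- **(R5)** If $g_n\ge0$ and $(G_n)$ is regularly varying of index $\gamma$, then $g(1-1/x)\sim\Gamma(1+\gamma)G_{\lfloor x\rfloor}$ as $x\to\infty$ (Corollary 1.7.3).
- **(R6)** If $\sigma>0$, then $f$ has an asymptotic inverse, which is unique up to equivalence and regularly varying of index $1/\sigma$ (Theorem 1.5.12).

By (R4), $G_n\sim ng_n/\gamma$. Since $mG_u\le t<mG_{u+1}$, it follows that $u$ tends to infinity and $mG_u\sim t$.

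The sequence $(g_n^*)$ is regularly varying of index $\kappa$. For $\gamma>1$, this is (R3). For $\gamma\le1$ and $\lambda>1$, (R1) gives
$$
1\le g^*_{\lfloor\lambda n\rfloor}/g_n^*\le\max_{n\le i\le\lambda n}g_i/g_n\longrightarrow1 .
$$
Consequently the sequence
$$
a_n=mG_n/g_n^* ,
$$
defined for large $n$, is regularly varying of index $\beta$, and $a_u\sim t/g_u^*$.

**5.2. The critical size of a jump.** We first bound the weights, then find the limit of $b_j$ for $j$ of order $u$.

**Lemma 5.2.1.** *There is a constant $C$ such that, for all large $t$ and all $1\le j\le n$,*
$$
\sum_{1\le i\le n}|w_{n,i}|\le C,\qquad |w_{n,j}|\le\frac C{a_{n\vee u}},\qquad b_j\le\frac C{a_{j\vee u}} .
$$

**Proof.** The sum equals $G_n/(t+mG_n)$, which is at most $1/m$. The second bound holds because $g_{n-j}\le g^*_{n\vee u}$ and $t+mG_n\ge mG_{n\vee u}$. The third follows from the second and (R3). $\blacksquare$

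**Lemma 5.2.2.** *For every positive $x$, we have $a_ub_{\lceil xu\rceil}\to1/\rho(x)$.*

**Proof.** Let $j=\lceil xu\rceil$. In $b_j=\sup_{k\ge0}g_k/(t+mG_{j+k})$ the denominator is nondecreasing in $k$. Replacing $g_k$ by $g_k^*$ therefore leaves the supremum unchanged. Thus $a_ub_j=\sup_{y>0}f_t(y)$, where
$$
f_t(y)=\frac{g^*_{\lfloor yu\rfloor}}{g_u^*}\,\frac{mG_u}{t+mG_{j+\lfloor yu\rfloor}} .
$$
Let $0<\epsilon<1$. By (R1), $f_t(y)$ converges to $f(y)=y^\kappa/(1+(x+y)^\gamma)$ uniformly on $[\epsilon,1/\epsilon]$. Outside this interval, monotonicity and (R3) give
$$
\sup_{y\le\epsilon}f_t(y)\le\frac{g^*_{\lfloor\epsilon u\rfloor}}{g_u^*}\,\frac{mG_u}{t+mG_j}\longrightarrow\frac{\epsilon^\kappa}{1+x^\gamma},
\qquad
\sup_{y\ge1/\epsilon}f_t(y)\le\sup_{k\ge\lfloor u/\epsilon\rfloor}\frac{a_u}{a_k}\longrightarrow\epsilon^\beta .
$$
As $\epsilon$ tends to $0$, these two limits tend to $f(0+)$ and $0$, neither of which exceeds $\sup f$. Hence $\sup f_t$ tends to $\sup f=1/\rho(x)$. $\blacksquare$

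**Lemma 5.2.3.** *The function $\rho^{-\alpha}$ is integrable, and $\Sigma(\lambda)\sim\lambda^{-\alpha}r(t)$ for every positive $\lambda$. Moreover, $r(t)=u^{1-\alpha\beta+o(1)}$.*

**Proof.** Write
$$
\frac{\Sigma(\lambda)}{u\overline F(a_u)}=\int_0^\infty\frac{\overline H(\lambda/b_{\lceil xu\rceil})}{\overline F(a_u)}\,dx .
$$
By Lemma 5.2.2, the integrand tends to $(\lambda\rho(x))^{-\alpha}$. By Lemma 5.2.1, its numerator is at most $\overline H(\lambda a_{\lceil xu\rceil\vee u}/C)$.

The sequence $\overline H(\lambda a_n/C)$ is regularly varying of index $-\alpha\beta$. Fix $p$ in $(1,\alpha\beta)$. By (R2), for large $t$ the integrand is at most a constant times $(1\vee x)^{-p}$. Dominated convergence and $a_u\sim t/g_u^*$ yield the first two assertions. The last one follows from (R2) applied to $\overline F(a_n)$. $\blacksquare$

## 6. Proofs of the results of section 2

**6.1. Proof of Theorem 2.1.1: upper bound.** Fix $\delta$ in $(0,1)$. Since $\alpha\beta>1$, we can choose $\nu<\beta$ so close to $\beta$ that
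$$
2(\alpha\nu-1)>\alpha\beta-1 . \tag{6.1.1}
$$
Put $\epsilon=(\beta-\nu)/2$ and $h_n=(n\vee u)^{-\epsilon}$. By Lemma 5.2.1 and (R2), for large $t$ and all $j\le n$,
$$
|w_{n,j}|\le h_n\,(n\vee u)^{-\nu}. \tag{6.1.2}
$$

Call an index $j$ *large* if $Z_j>(j\vee u)^\nu$, and write
$$
W_n=T_n+\sum_{j\le n}(w_{n,j}Z_j-h_n)^+,\qquad T_n=\sum_{j\le n}(w_{n,j}Z_j\wedge h_n).
$$
If $j$ is not large, (6.1.2) shows that $(w_{n,j}Z_j-h_n)^+$ vanishes. If $j$ is large, this term is at most $b_jZ_j$. Therefore, for every $n$,
$$
W_n\le T_n+\sum_{j\text{ large}}b_jZ_j .
$$
So if $M>t$, then some $T_n$ exceeds $\delta$, or two indices are large, or some $b_jZ_j$ exceeds $1-\delta$. With $Q=\sum_jP\{j\text{ is large}\}$, independence gives
$$
P\{M>t\}\le\sum_{n\ge1}P\{T_n>\delta\}+Q^2+\Sigma(1-\delta). \tag{6.1.3}
$$

By (6.1.2), $\max_j|w_{n,j}|/h_n\le u^{-\nu}$. Hence, for large $t$, Lemma 4.1 applies to all the $T_n$ at once. The series in (6.1.3) is then at most
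$$
\sum_{n\ge1}\exp\bigl(-\delta(n\vee u)^\epsilon/2\bigr),
$$
which decays faster than any power of $u$. Next, $\alpha\nu>1$ by (6.1.1), so (R4) and (R2) give
$$
Q=u\overline H(u^\nu)+\sum_{j>u}\overline H(j^\nu)=u^{1-\alpha\nu+o(1)} .
$$
Since $r(t)=u^{1-\alpha\beta+o(1)}$, (6.1.1) shows that $Q^2=o(r(t))$. Lemma 5.2.3 now yields
$$
\limsup_{t\to\infty}P\{M>t\}/r(t)\le(1-\delta)^{-\alpha},
$$
and $\delta$ is arbitrary. $\blacksquare$

**6.2. Proof of Theorem 2.1.1: lower bound.** Fix a positive $\delta$. For fixed $t$ and $j$, the weight $w_{n,j}$ tends to $0$ as $n$ tends to infinity, so its supremum $b_j$ is attained at some time $n_j$. The remainder $R_j=W_{n_j}-b_jZ_j$ is independent of $Z_j$. Lemmas 5.2.1 and 4.2 show that $\sup_jP\{R_j<-\delta\}$ tends to $0$.

Each of the events
$$
A_j=\{\,b_jZ_j>1+\delta,\ R_j\ge-\delta\,\}
$$
implies $M>t$, by (3.1). For $i\ne j$, the probability of $A_i\cap A_j$ is at most $P\{b_iZ_i>1+\delta\}P\{b_jZ_j>1+\delta\}$. Thus Bonferroni's inequality gives
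$$
P\{M>t\}\ge\sum_jP(A_j)-\sum_{i<j}P(A_i\cap A_j)\ge(1-o(1))\,\Sigma(1+\delta)-\Sigma(1+\delta)^2 .
$$
Since $r(t)$ tends to $0$, Lemma 5.2.3 shows that the right-hand side is equivalent to $(1+\delta)^{-\alpha}r(t)$. Let $\delta$ tend to $0$. $\blacksquare$

**6.3. Proof of Corollary 2.1.2.** Put $c=\Gamma(1+\gamma)^{1/\gamma}$. By (R5), $g(1-1/u)\sim c^\gamma t/m$. Hence (R6) gives
$$
u\sim c\,m^{-1/\gamma}U(t).
$$

(i) Here $\gamma\le1$ and $g_u^*\to g^*$, so $\overline F(t/g_u^*)\sim(g^*)^\alpha\overline F(t)$. It remains to note that
$$
\int_0^\infty(1+x^\gamma)^{-\alpha}\,dx=\frac1\gamma B\Bigl(\frac1\gamma,\alpha-\frac1\gamma\Bigr).
$$

(ii) Here $\gamma\ge1$ and $g_n^*\sim g_n$. This follows from (R3) if $\gamma>1$, and from the monotone equivalent if $\gamma=1$. Therefore
$$
t/g_u^*\sim mG_u/g_u\sim mu/\gamma\sim(c/\gamma)\,m^{1-1/\gamma}U(t).
$$
Substituting $cy$ for $y$ in the definition of $\rho_\gamma$ shows that $\rho_\gamma(cx)=(c/\gamma)\rho(x)$. Hence
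$$
r(t)\sim m^{-\alpha(1-1/\gamma)-1/\gamma}\,U(t)\overline F\bigl(U(t)\bigr)\int_0^\infty\rho_\gamma(cx)^{-\alpha}\,c\,dx ,
$$
which is the assertion.

(iii) Apply (i) with $\gamma=1$, using $U(t)\sim t/g_\infty$ and $B(1,\alpha-1)=1/(\alpha-1)$. $\blacksquare$

**6.4. Proof of Theorem 2.2.1.** We first check that sections 3 and 5 remain valid. The sequence $\sum_{i<n}|g_i|-G_n$ is bounded. So, for large $t$ and all $n$,
$$
t+mG_n\ge\tfrac12\Bigl(t+m\sum_{i<n}|g_i|\Bigr)\ge\tfrac12\,mG_{n\vee u}.
$$
Moreover, $|g_{n-j}|$ is at most a constant times $g^*_{n\vee u}$. Thus (3.1) and Lemma 5.2.1 still hold.

The proof of Lemma 5.2.2 uses the monotonicity of $(G_n)$ only at large indices, and terms with $g_k^*\le0$ do not affect the supremum. So Lemmas 5.2.2 and 5.2.3 hold as well. The equivalents of $r(t)$ in section 6.3 are unchanged, since finitely many coefficients do not affect (R5).

Let $b_j'=\sup_{n\ge j}(-w_{n,j})^+$. Like $b_j$, it is at most $C/a_{j\vee u}$. It involves only the finitely many negative coefficients, so
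$$
a_ub'_{\lceil xu\rceil}\longrightarrow\frac{g^-/g^*}{1+x^\gamma}=\frac{g^-/g^*}{\rho(x)} .
$$
The last equality holds because $\gamma\le1$ whenever $g^*$ is finite.

Set $\xi_j=\max(b_jZ_j,-b_j'Z_j)$. Since $P\{Z_1<-z\}=(q+o(1))\overline F(z)$ as $z\to\infty$, the dominated convergence argument of Lemma 5.2.3, applied to each sign, gives
$$
\sum_{j\ge1}P\{\xi_j>\lambda\}\sim\lambda^{-\alpha}\bigl(1+q(g^-/g^*)^\alpha\bigr)r(t).
$$
This sum now plays the role of $\Sigma(\lambda)$.

For the upper bound, call $j$ large if $|Z_j|>(j\vee u)^\nu$. The estimate of $Q$ is unchanged because $P\{|Z_1|>z\}\sim(1+q)\overline F(z)$. Section 6.1 then applies with $\xi_j$ in place of $b_jZ_j$.

For the lower bound, when $b_j'>0$, choose a time $n_j'$ at which $w_{n,j}=-b_j'$, and put $R_j'=W_{n_j'}+b_j'Z_j$. Adjoin to $A_j$ the disjoint event $\{-b_j'Z_j>1+\delta,\ R_j'\ge-\delta\}$. The enlarged event implies both $M>t$ and $\xi_j>1+\delta$. Its probability is at least $(1-o(1))P\{\xi_j>1+\delta\}$, uniformly in $j$. Bonferroni's inequality concludes as in section 6.2. $\blacksquare$

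**Remark.** When some coefficient is negative, a condition on the lower tail is needed even if $g_n$ tends to infinity, although a remark in section 2.2 of BM suggests otherwise. Suppose that $\gamma>1$ and that $F(-t)$ is regularly varying of index $-\alpha'$, with $1<\alpha'<\alpha/\gamma$. For $j\le u$, the weight $b_j'$ has order $1/t$. The lower bound above, restricted to negative jumps at these indices, gives $P\{M>t\}\ge u^{1-\gamma\alpha'+o(1)}$. This is of larger order than $r(t)=u^{1-\alpha+o(1)}$.

## References

Ph. Barbe, W.P. McCormick (2008). Veraverbeke's theorem at large: on the maximum of some processes with negative drift and heavy tail innovations, arXiv:0802.3638.

N.H. Bingham, C.M. Goldie, J.L. Teugels (1989). *Regular Variation*, Cambridge University Press.

A.A. Borovkov (2000). Estimates for the distribution of sums and maxima of sums of random variables without the Cramér condition, *Siberian Math. J.*, 41, no. 5.

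D. Denisov, V. Wachtel (2012). Martingale approach to subexponential asymptotics for random walks, *Electron. Commun. Probab.*, 17, no. 6, 1–9.

D.H. Fuk, S.V. Nagaev (1971). Probability inequalities for sums of independent random variables, *Theory Probab. Appl.*, 16, 643–660.

C.C. Heyde (1968). On large deviation probabilities in the case of attraction to a non-normal stable law, *Sankhyā, Ser. A*, 30, 253–258.

B. Jamison, S. Orey, W. Pruitt (1965). Convergence of weighted averages of independent random variables, *Z. Wahrsch. Verw. Gebiete*, 4, 40–44.

T. Mikosch, G. Samorodnitsky (2000). The supremum of a negative drift random walk with dependent heavy-tailed steps, *Ann. Appl. Probab.*, 10, 1025–1064.

S.V. Nagaev (1981). On the asymptotic behaviour of one-sided large deviation probabilities, *Teor. Veroyatnost. i Primenen.*, 26, 369–372.

M. Olvera-Cravioto (2012). Asymptotics for weighted random sums, *Adv. Appl. Probab.*, 44, 1142–1172; arXiv:1102.0301.

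N. Veraverbeke (1977). Asymptotic behaviour of Wiener–Hopf factors of a random walk, *Stoch. Proc. Appl.*, 5, 27–37.

J. Wang, G. Samorodnitsky (2026). Clustering of large deviations in heavy-tailed moving averages: the catastrophe principle in the long-memory case, arXiv:2607.22878.

S. Zachary (2004). A note on Veraverbeke's theorem, *Queueing Systems*, 46, 9–14.
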